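\documentclass[11pt]{amsart}
\usepackage{times}
\usepackage[T1]{fontenc}
\usepackage{amssymb,enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=red]{hyperref}

\newcommand{\C}{\mathbf{C}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\dR}{{\operatorname{dR}}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\SL}{{\operatorname{\mathbf{SL}}}}
\newcommand{\PGL}{{\operatorname{\mathbf{PGL}}}}
\renewcommand{\phi}{\varphi}

\newtheorem{Thm}{Theorem}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem*{conjog}{Ogus conjecture for divisors}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
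\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{Rque}[Thm]{Remarks}

\renewcommand{\thesubsection}{\arabic{subsection}}
\numberwithin{equation}{subsection}

\begin{document}

\title{The Ogus conjecture for divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We deduce the Ogus conjecture in codimension $1$ from the generalised Hodge conjecture and the Mumford-Tate conjecture, for every smooth projective variety whose $H^2$ avoids a short list of exceptional types. We also prove it unconditionally for all Hilbert modular surfaces and for a class of elliptic surfaces.
\end{abstract}

\maketitle

\subsection*{Introduction}
Let $X$ be a smooth projective variety over a number field. The Ogus conjecture \cite{ogus}, \cite[7.4.1.2]{andre} predicts that a de Rham class on $X$ is algebraic as soon as almost all crystalline Frobenius operators act on it as they would on an algebraic class. It is one of the four fullness conjectures of \cite[Ch. 7]{andre}. Unlike the Hodge conjecture, it is open already for divisors. The literature establishes it for
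\begin{itemize}
\item divisors on abelian varieties (Bost \cite{bost}, see \cite[7.1.7.5]{andre});
\item K3 surfaces (Chiarellotto, Lazda and Mazzari \cite{clm});
\item products of elliptic curves (Kahn \cite{kahn}).
\end{itemize}
In addition, Ogus classes are known to be Hodge classes on CM abelian varieties and Fermat hypersurfaces \cite[Th. 4.16]{ogus}, and on several further families of abelian varieties (Tang \cite{tang}). In all these cases the motive of $X$ comes from abelian varieties.

Kahn asks in \cite{kahn} whether knowledge of one fullness conjecture can be transferred to the others. His question concerns abelian varieties. We take it up for arbitrary varieties, in codimension $1$, with the Ogus conjecture as the target.

Call a simple Hodge substructure of $H^2(X,\Q(1))$ \emph{exceptional} if its Mumford-Tate group is adjoint and has a $\Q$-simple factor which is
\begin{itemize}
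\item of type $E_6$, $E_7$ or $F_4$, or
\item of type $C_n$ ($n\ge 3$) or $D_n$ ($n\ge 4$), and not of abelian type (Definition \ref{d.ab}).
\end{itemize}

\begin{Thm}\label{t1}
Assume the generalised Hodge conjecture \cite{groth}, and the Mumford-Tate conjecture for $H^2(X)$. If $H^2(X,\Q(1))$ has no exceptional substructure, then the Ogus conjecture holds for divisors on $X$.
\end{Thm}

The Mumford-Tate conjecture follows from the Hodge and Tate conjectures, since the latter implies semi-simplicity \cite{moonen}. So Theorem \ref{t1} is an implication between fullness conjectures.

\begin{Cor}\label{c1}
Under the same two conjectures, the Ogus conjecture holds for divisors whenever $h^{2,0}(X)\le 3$.
\end{Cor}

Often much less is needed. Fix a prime $\ell$, and let $m(X)$ be the dimension of the invariants of a maximal torus of the $\ell$-adic monodromy group in the transcendental part of $H^2(X,\Q_\ell(1))$. For instance, $m(X)\le 1$ if the monodromy on this part contains the special orthogonal group.

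\begin{Thm}\label{t2}
The Ogus conjecture holds for divisors on $X$ if $m(X)=0$. It also holds if $m(X)=1$ and almost all reductions of $X$ satisfy the Tate conjecture for divisors.
\end{Thm}

Finally, here are two cases where no conjecture is assumed.

\begin{Thm}\label{t3}
The Ogus conjecture holds for\\
a) every non-isotrivial elliptic surface $X$ with a section, such that the geometric Mordell-Weil group is finite and $m(X)\le 1$;\\
b) every smooth projective model of a Hilbert modular surface, for any real quadratic field and any congruence subgroup.
\end{Thm}

Part b) is the crystalline counterpart of the theorem of Harder-Langlands-Rapoport, Klingenberg and Murty-Ramakrishnan on the Tate conjecture \cite{hlr,kling,mr}, and it uses that theorem. The motives of the surfaces in Theorem \ref{t3} are not known in general to come from abelian varieties.

\begin{Rque}
a) These results fall short of the Ogus conjecture for divisors. Theorem \ref{t1} is conditional, and we cannot treat the exceptional types even conditionally. The method is also confined to codimension $1$, because it algebraises a formal line bundle.\\
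b) Proofs of the Mumford-Tate conjecture for abelian varieties and of a general theorem on periods have just been announced \cite{oai1,oai2}. We know them only through \cite{wang,xiang}, where no crystalline statement is mentioned. They are not used below.
\end{Rque}

\subsubsection*{Some words on the proof}
When $m(X)>0$, every reduction of $X$ carries Tate classes which do not come from $X$. So counting Frobenius eigenvalues cannot exclude a transcendental Ogus class. We turn these extra classes against it. Suppose that the Ogus classes fill the whole extra eigenspace at some place. Then that eigenspace lies in the Hodge filtration, so any divisor class in it lifts to characteristic $0$, which is absurd (Proposition \ref{p.lift}).

Two things remain to be done for Theorem \ref{t1}. First we need a divisor in that eigenspace; we get one by contracting powers of the graph of Frobenius with a Hodge class (Proposition \ref{p.div}). Second, the eigenspace must be small enough to be filled. A classification of Hodge structures of level $2$ shows that, outside the exceptional types, this can be arranged unless Bost's theorem applies directly (Section \ref{s.level}).

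Several ingredients have a history. Lifting Frobenius in order to reach a contradiction is the Serre-Tate argument for elliptic curves; see \cite{tang} for its use on abelian varieties, together with Serre's Frobenius tori. Forced Tate classes on K3 surfaces were analysed by Charles \cite{charles}, and Costa and Sert\"oz use the lifting obstruction to bound Picard numbers \cite{cs}. The relation between covariants and zero weight spaces goes back to Kostant \cite{kostant}. Lemma \ref{l.ab} is a variant of a construction of Satake and Deligne \cite[2.3]{deligne}.

\subsubsection*{Notation}
We fix $\bar\Q\subset\C$. Unless otherwise stated, varieties are smooth, projective and equidimensional over $\bar\Q$. The letter $k$ denotes a number field, Galois over $\Q$, over which the objects at hand are defined; we enlarge it freely. A \emph{divisor class} is an element of $\NS\otimes\Q$. A place $v$ of $k$ has \emph{degree $1$} if $k_v=\Q_p$.

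\subsection{Review of the Ogus conjecture}\label{s.review}

By a \emph{motive} we mean a triple $M=(Y,e,r)$, where $Y$ is a variety and $e$ is an algebraic correspondence with rational coefficients acting as an idempotent on $H^{2r}(Y)$. Its realisations $M_B$, $M_\ell$ and $M_\dR$ are the spaces $eH^{2r}(Y)(r)$, the last one being a $k$-vector space. Morphisms are the maps induced by algebraic correspondences. We say that $M$ is \emph{transcendental of degree $2$} if $r=1$ and $M_B$ contains no nonzero divisor class.

At almost every place $v$, the variety $Y$ has a good reduction $Y(v)$. Specialisation of cycles is compatible with $\ell$-adic base change and with the isomorphism between de Rham and crystalline cohomology \cite{gm}. Hence $M_\dR\otimes_k k_v$ carries a bijective semi-linear Frobenius $\phi_v$, in which we include the factor $p^{-r}$. An \emph{Ogus class} is an element of $M_\dR$, for some $k$, which is fixed by almost all $\phi_v$. Morphisms of motives preserve Ogus classes.

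\begin{conjog}
Every Ogus class in $H^2_\dR(X)(1)$ is a divisor class.
\end{conjog}

This implies the statement over any fixed field of definition, by averaging over the Galois group. For a surface it is the whole Ogus conjecture.

Let $h$ be an ample class and $d=\dim X$. The form $x\cdot y\cdot h^{d-2}$ is nondegenerate on divisor classes. Their orthogonal complement in $H^2(X)(1)$ is therefore a motive $t(X)$, transcendental of degree $2$. By Chebotarev's theorem, an element of $k$ fixed by almost all Frobenius automorphisms is rational. So \emph{the conjecture says that $t(X)$ has no nonzero Ogus class}.

\begin{lemma}[{cf. \cite[Prop. 4.15]{ogus}}]\label{l.fil}
If $\alpha\in H^2_\dR(Y)(1)$ is fixed by infinitely many $\phi_v$, then $\alpha$ lies in $F^1H^2_\dR(Y)$.
\end{lemma}

\begin{proof}
The untwisted Frobenius sends $\alpha$ to $p\alpha$. For $p$ large, Mazur's theorem then shows that the image of $\alpha$ in $H^2(Y,\mathcal{O}_Y)$ vanishes modulo $v$. This happens for infinitely many $v$.
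\end{proof}

For a division algebra $E$ of finite dimension over $\Q$, with centre $Z$ and $[E:Z]=n^2$, put $\delta(E)=n[Z:\Q]$. When such an algebra acts on a motive, we take $k$ so large that $E\otimes k=\prod_\tau M_n(k)$, where $\tau$ runs through the embeddings $Z\to k$.

\begin{lemma}\label{l.cheb}
Suppose that $E$ acts on $M$. Let $U\subset M_\dR$ be a nonzero subspace, stable under $E$, such that $U\otimes k_v$ is stable under $\phi_v$ for almost all $v$. Then every component $U_\tau$ is nonzero. Hence $\dim U\ge\delta(E)$. In case of equality, $\End_{E\otimes k}(U)$ is a product of copies of $k$.
\end{lemma}

\begin{proof}
Let $\sigma_v\in\Gal(k/\Q)$ be the Frobenius at $v$. Then $\phi_v$ maps $U_\tau\otimes k_v$ injectively to $U_{\sigma_v\tau}\otimes k_v$. By Chebotarev's theorem, every element of $\Gal(k/\Q)$ is a $\sigma_v$ for infinitely many $v$. So all the $U_\tau$ are nonzero. Each is a module over $M_n(k)$, and the rest follows.
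\end{proof}

\subsection{Generic places}\label{s.generic}

Let $G_\ell$ be the Zariski closure of the image of $\Gal(\bar\Q/k)$ acting on $M_\ell$. Enlarging $k$, we assume it connected. Write $\pi_v\in G_\ell(\Q_\ell)$ for a geometric Frobenius at $v$.

\begin{lemma}\label{l.open}
Let $\Omega\subset G_\ell$ be a nonempty Zariski open subset, stable under conjugation. Then $\pi_v\in\Omega$ for infinitely many places $v$ of degree $1$.
\end{lemma}

\begin{proof}
The inverse image of $\Omega$ in the Galois group is open, nonempty and stable under conjugation. Apply Chebotarev's theorem, noting that the places of degree $1$ have density $1$.
\end{proof}

Let $m(M)$ be the dimension of the subspace of $M_\ell\otimes\bar\Q_\ell$ fixed by a maximal torus of $G_\ell$. Thus $m(X)=m(t(X))$. Every element of $G_\ell$ has the eigenvalue $1$ with multiplicity at least $m(M)$, and equality holds on a dense open subset. We call a place $v$ of degree $1$ \emph{generic} for $M$ if equality holds for $\pi_v$.

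If $v$ has degree $1$, then $\phi_v$ is linear. We denote by
\[M^{[v]}\subset M_\dR\otimes k_v\]
its generalised eigenspace for the eigenvalue $1$. By Katz-Messing \cite[Th. 2]{km}, a correspondence on $Y(v)$ has the same trace on $\ell$-adic and crystalline $H^{2r}$. Applying this to the composites of $e$ with the powers of Frobenius, we see that $\phi_v$ and $\pi_v$ have the same characteristic polynomial. Therefore
\begin{equation}\label{eq.m}
\dim M^{[v]}=m(M)\quad\text{for almost all generic } v.
\end{equation}
With Lemma \ref{l.open}, this gives:

\begin{lemma}\label{l.zero}
If $m(M)=0$, then $M$ has no nonzero Ogus class.\qed
\end{lemma}

\subsection{The lifting criterion}\label{s.lift}

We use the following theorem of Berthelot and Ogus \cite[Th. 3.8]{bo}, combined with Grothendieck's existence theorem. Let $\mathcal{Y}$ be smooth and projective over $\mathbf{Z}_p$, and let $\mathcal{L}$ be a line bundle on its special fibre. If the crystalline Chern class of $\mathcal{L}$ lies in $F^1H^2_\dR(\mathcal{Y}_{\Q_p})$, then a positive power of $\mathcal{L}$ extends to $\mathcal{Y}$.

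\begin{prop}\label{p.lift}
Let $M=(Y,e,1)$ be transcendental of degree $2$, with an action of a division algebra $E$. Let $U\subset M_\dR$ be a subspace stable under $E$, such that $U\otimes k_v$ is stable under $\phi_v$ for almost all $v$. Suppose that infinitely many places $v$ of degree $1$ satisfy:
\begin{enumerate}[label={\rm(\Alph*)}]
\item\label{A} $U\otimes k_v\subset M^{[v]}$;
\item\label{B} $\dim M^{[v]}\le\delta(E)$;
\item\label{C} there is a divisor $D$ on $Y(v)$, defined over $\F_p$, such that $eD$ has nonzero $\ell$-adic class.
\end{enumerate}
Then $U=0$.
\end{prop}

\begin{proof}
Suppose $U\ne0$. By Lemma \ref{l.cheb}, \ref{A} and \ref{B}, we have $\dim U=\delta(E)$ and $U\otimes k_v=M^{[v]}$ at these places. On this space $\phi_v$ is unipotent and commutes with $E$. By the last assertion of Lemma \ref{l.cheb}, it is the identity. Lemma \ref{l.fil} now gives $U\subset F^1H^2_\dR(Y)$.

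Fix one of these places, with $p$ large. The divisor class $eD$ is not numerically trivial, since numerical and $\ell$-adic homological equivalence agree for divisors. So its crystalline class is nonzero. This class lies in $M_\dR\otimes k_v$ and is fixed by $\phi_v$. Hence it belongs to
\[M^{[v]}=U\otimes k_v\subset F^1H^2_\dR(Y_{k_v}).\]
By the theorem of Berthelot and Ogus, it is the de Rham class of a divisor with rational coefficients on $Y_{k_v}$. The N\'eron-Severi group does not change from $\bar\Q$ to $\bar k_v$. We have therefore found a nonzero divisor class on $Y$ which is fixed by $e$, contrary to the hypothesis on $M$.
\end{proof}

The next statement implies Theorem \ref{t2}, in view of Lemmas \ref{l.open} and \ref{l.zero}.

\begin{prop}\label{p.tate}
Suppose that $m(X)=1$, and that $X(v)$ satisfies the Tate conjecture for divisors over $\F_p$ at infinitely many places $v$ which are generic for $t(X)$. Then the Ogus conjecture holds for divisors on $X$.
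\end{prop}

\begin{proof}
Let $\alpha$ be an Ogus class of $t(X)$, defined over a finite Galois extension $k'$ of $k$. We may take $k'=k$ if the hypothesis holds for all sufficiently large fields of definition, and this is how the hypothesis is to be read, in accordance with our convention on $k$. Apply Proposition \ref{p.lift} with $M=t(X)$, $E=\Q$ and $U=k\alpha$. Condition \ref{A} is clear, and \ref{B} is \eqref{eq.m}. At a generic place, $\pi_v$ fixes a line in $M_\ell$, so the Tate conjecture gives \ref{C}.
\end{proof}

\subsection{Divisors made from Frobenius}\label{s.div}

\begin{prop}\label{p.div}
Let $M=(Y,e,1)$ be a motive. Suppose that the Mumford-Tate group $G$ of $M_B$ is semi-simple, that $G_\ell=G_{\Q_\ell}$, and that $m(M)>0$. Assume the Hodge conjecture for the powers of $Y$. Then there is a nonempty open subset $\Omega\subset G$, stable under conjugation, such that Condition \ref{C} holds at almost all places of degree $1$ with $\pi_v\in\Omega$.
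\end{prop}

\begin{proof}
Put $N=M_B$. Let $T\subset G_\C$ be a maximal torus and $x\in N_\C$ a nonzero vector fixed by $T$. Choose $t\in T$ with centraliser $T$. The conjugacy class of $t$ is isomorphic to $G_\C/T$. It is closed in $G_\C$, hence in $\End(N_\C)$, because $G\subset\SL(N)$. The rule $gtg^{-1}\mapsto gx$ defines an equivariant morphism from this class to $N_\C$. As $G$ is reductive, it extends to an equivariant polynomial map $\End(N_\C)\to N_\C$.

The space of such maps is spanned by homogeneous maps defined over $\Q$. So there are an integer $n$ and a $G$-equivariant linear map
\[f:\End(N)^{\otimes n}\to N\]
such that $\Omega=\{g\in G\mid f(g^{\otimes n})\ne0\}$ is nonempty. This set is open and stable under conjugation.

Let $d=\dim Y$. Then $\End(N)$ is a direct summand of $H^{2d}(Y\times Y,\Q(d))$, and $f$ is a morphism of Hodge structures. By the Hodge conjecture, the composite
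\[H^{2dn}((Y\times Y)^n,\Q(dn))\to\End(N)^{\otimes n}\xrightarrow{f}N\subset H^2(Y,\Q(1))\]
is induced by an algebraic correspondence. Specialise it at $v$, and apply it to the $n$-th power of the graph of the Frobenius endomorphism of $Y(v)$. The result is a divisor with rational coefficients, defined over $\F_p$. Its $\ell$-adic class is $p^nf(\pi_v^{\otimes n})$, which is a nonzero element of $M_\ell$ when $\pi_v\in\Omega$.
\end{proof}

\subsection{Hodge structures of level two}\label{s.level}

Let $V$ be a simple polarisable rational Hodge structure whose types belong to $\{(1,-1),(0,0),(-1,1)\}$. Let $G$ be its Mumford-Tate group and $\mu$ its Hodge cocharacter. By a \emph{conjugate} of $\mu$ we mean a transform under $\Aut(\C)$ and $G(\C)$. All conjugates have weights in $\{-1,0,1\}$ on $V_\C$, with the same multiplicities, and together they generate $G_\C$.

In this section we assume that $G$ is adjoint and nontrivial. For a simple factor $H$ of $G_\C$, let $\sN_H$ be the set of nontrivial dominant cocharacters of $H$ which are projections of conjugates of $\mu$. It is nonempty. Its elements act with rational weights on representations of the universal cover $\tilde H$.

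\begin{defn}[{cf. \cite[2.3.7]{deligne}}]\label{d.ab}
A $\Q$-simple factor of $G$ is \emph{of abelian type} if, for one (hence each) of its complex simple factors $H$, there is an irreducible representation of $\tilde H$ on which every $\nu\in\sN_H$ has exactly two weights.
\end{defn}

\begin{lemma}\label{l.class}
Let $H$ be a simple adjoint group over $\C$, and $W$ a nontrivial irreducible representation of $H$. Let $\sN$ be a nonempty set of nontrivial dominant cocharacters whose weights on $W$ lie in $\{-1,0,1\}$. Then $\sN$ consists of fundamental coweights $\varpi_r^\vee$, and one of the following holds.
\begin{enumerate}[label={\rm(\roman*)}]
\item\label{i} We have $W\subset\End(S_0)$ for an irreducible representation $S_0$ of $\tilde H$ on which every $\nu\in\sN$ has two weights, differing by $1$.
\item\label{ii} Either $H$ has type $G_2$, or it has type $B_n$ and $\sN\ne\{\varpi_1^\vee\}$. Then $W$ has dimension $7$ or $2n+1$ respectively, and its zero weight space is a line.
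\item\label{iii} Either $H$ has type $E_6$, $E_7$ or $F_4$, or it has type $C_n$ ($n\ge3$) or $D_n$ ($n\ge4$) and no irreducible representation of $\tilde H$ has exactly two weights for all $\nu\in\sN$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use Bourbaki's numbering and coordinates. The highest weight $\lambda=\sum n_i\alpha_i$ of $W$ lies in the root lattice, so it dominates the highest short root. In particular all $n_i\ge1$. The inequality $\langle\lambda,\nu\rangle\le1$ thus forces $\nu=\varpi_r^\vee$ with $n_r=1$. We identify $\sN$ with the set of these indices $r$.

\emph{Type $A_n$.} Write $\lambda=(\lambda_1\ge\dots\ge\lambda_{n+1})$ with integer entries of sum $0$, so that the $n_i$ are the partial sums. They form a concave sequence. If some $r\in\sN$ satisfies $1<r<n$, then all $n_i$ equal $1$. So $W$ is the adjoint representation, and we take for $S_0$ the standard one. Otherwise $\sN\subset\{1,n\}$, and the bounds on the weights give $\lambda_1=1$ and $\lambda_{n+1}=-1$. Then $\lambda$ has $j$ entries $1$, $j$ entries $-1$ and the rest $0$, for some $j$. We take for $S_0$ the $j$-th exterior power of the standard representation.

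\emph{Type $B_n$.} Here $n_r=\lambda_1+\dots+\lambda_r$. If some $r\ge2$ lies in $\sN$, then $\lambda=\varepsilon_1$ and we are in Case \ref{ii}. Otherwise $\lambda=\varepsilon_1+\dots+\varepsilon_j$ for some $j$, and we take the spin representation.

\emph{Type $C_n$, $n\ge3$.} The highest short root shows that $\sN\subset\{1,n\}$. If $1\in\sN$ we are in Case \ref{iii}, since $\varpi_1^\vee$ has at least three weights on every nontrivial representation. Otherwise $\sum\lambda_i=2$, and we take the standard representation.

\emph{Type $D_n$, $n\ge4$.} Here $\sN\subset\{1,n-1,n\}$. Suppose first that $\sN=\{1\}$. Then $\lambda=\varepsilon_1+\dots+\varepsilon_{j-1}\pm\varepsilon_j$ with $j$ even, the minus sign being possible only for $j=n$. One of the half-spin representations will do.

Suppose next that $\sN\subset\{n-1,n\}$, with equality if $n=4$. The relations $\lambda_1+\dots+\lambda_{n-1}\pm\lambda_n=2$ force $\lambda_n=0$. So $\lambda$ is $2\varepsilon_1$ or $\varepsilon_1+\varepsilon_2$, and we take the standard representation. For $n=4$, triality reduces every proper subset of $\{1,3,4\}$ to one of these two cases.

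In the remaining cases $1\in\sN$, so only the half-spin representations could have two weights for all $\nu$. Each of them has at least three weights for another element of $\sN$. This is Case \ref{iii}.

\emph{Other types.} For $G_2$, the condition $n_r=1$ forces $\lambda=2\alpha_1+\alpha_2$, which is Case \ref{ii}. For $E_8$ all $n_i\ge2$, so this type does not occur. The others fall under \ref{iii}.
\end{proof}

Fix an irreducible constituent $V_0$ of $V_\C$. The other constituents are its transforms under $\Aut(\C)$. Write $V_0=\bigotimes_HW_H$, where $H$ runs through the simple factors of $G_\C$ acting nontrivially on $V_0$. Each $W_H$ has $0$ and all short roots among its weights. Two things follow. First, Lemma \ref{l.class} applies to each triple $(H,W_H,\sN_H)$. Second, a conjugate of $\mu$ projects nontrivially to at most one of these $H$, since otherwise it would have the weight $2$ on $V_0$.

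\begin{lemma}\label{l.ab}
If every $W_H$ is in Case \ref{i}, then $V$ is a direct summand of $H^2(A,\Q(1))$ for some complex abelian variety $A$.
\end{lemma}

\begin{proof}
Let $S_0$ be the tensor product of the representations supplied by \ref{i}. Then $V_0\subset\End(S_0)$. Each conjugate of $\mu$ either acts trivially on $S_0$, or has two weights on it, differing by $1$. Let $S$ be the irreducible rational representation of the universal cover $\tilde G$ such that $S_\C$ contains $S_0$, and let $F$ be the centre of $\End_{\tilde G}(S)$. The group $G_\R$ is an inner form of a compact group, so the complex conjugate of any irreducible representation of $\tilde G_\C$ is its dual. Hence $F$ is totally real or CM. Put $L=F\otimes\Q(i)$ and $S'=S\otimes\Q(i)$.

Let $\xi\in\Lie G_\C$ be the derivative of $\mu$, so that $\bar\xi=-\xi$. On an isotypic component $I$ of $S_\C$, either $\xi$ has two eigenvalues $a_I\pm\frac12$, or $\xi=0$. Define $c\in L\otimes\C$ by its action on $I\otimes\Q(i)$. In the first case it acts as $-a_I$. In the second it acts as $\pm\frac12$ on the subspace where $i\in\Q(i)$ acts as $\pm\sqrt{-1}$.

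Then $\bar c=-c$, and $\xi+c$ has eigenvalues $\pm\frac12$ on $S'_\C$. Its eigenspaces define a Hodge structure of type $\{(1,0),(0,1)\}$ on $S'$. The circle group acts through $\tilde G\cdot L^1$, where $L^1$ is the torus $x\bar x=1$. Now $L^1(\R)$ is compact, and the Weil operator induces on $G_\R$ the Cartan involution attached to $V$. So $S'$ is polarisable \cite[1.1.18]{deligne}, and equals $H^1(B,\Q)$ for an abelian variety $B$.

On $\End_L(S')$ the element $c$ acts trivially, so the Hodge structure there is induced by the action of $G$. The complexification contains $\End(S_0)$, hence $V_0$. Thus $V$ embeds in $\End(S')\simeq H^1(B)^{\otimes2}(1)$, and we take $A=B\times B$.
\end{proof}

\subsection{Proof of Theorem \ref{t1}}\label{s.proof}

Under the Hodge conjecture, every Hodge substructure of some $H^{2r}(Y,\Q(r))$ is a motive, and every morphism between such structures is a morphism of motives. We also note the following. Suppose that a motive is a direct summand of $H^2(Z,\Q(1))$, for a variety $Z$ over $\C$. Spread out $Z$ and the two correspondences involved, and specialise at a $\bar\Q$-point. We may then take $Z$ over $\bar\Q$, and abelian if it was so.

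Let $V$ be a simple summand of $t(X)$, with Mumford-Tate group $G$. By the Lefschetz theorem on $(1,1)$-classes, $G\ne1$. By hypothesis, $G_\ell=G_{\Q_\ell}$ for $k$ large. Let $\alpha$ be an Ogus class of $V$. We show that $\alpha=0$.

\subsubsection{The group $G$ is not adjoint}
The centre of $G$ acts nontrivially on one constituent of $V_\C$, hence on all of them. It lies in every maximal torus, so $m(V)=0$. We conclude by Lemma \ref{l.zero}.

\medskip
If $G$ is adjoint, we use the notation of Section \ref{s.level}. As $V$ is not exceptional, no $W_H$ is in Case \ref{iii}. Two cases remain.

\subsubsection{Every $W_H$ is in Case \ref{i}}
By Lemma \ref{l.ab}, the motive $V$ is a summand of $H^2(A)(1)$ for an abelian variety $A$ over $\bar\Q$. By Bost's theorem \cite[7.1.7.5]{andre}, the image of $\alpha$ is a divisor class on $A$. Projecting back to $V$, we see that $\alpha$ is a divisor class on $X$. So $\alpha=0$.

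\subsubsection{Some $W_H$ is in Case \ref{ii}}
Write $G=G_1\times G_2$, where $G_1$ is the $\Q$-simple factor containing this $H$. Write accordingly $V_0=P_1\otimes P_2$. The condition defining Case \ref{ii} is invariant under $\Aut(\C)$, so it holds for all simple factors of $G_{1,\C}$. Hence the zero weight space of $P_1$ is a line.

Let $N_j$ be the irreducible rational representation of $G_j$ whose complexification contains $P_j$. Then $V$ is a summand of $N_1\otimes N_2$. Since $V$ is faithful and self-dual, each $N_j$ is a summand of a tensor power of $V$. So it is a motive, on which the Galois group acts through $G_j$. With $E=\End_G(N_1)$, the complexification of $N_1$ is a sum of $\delta(E)$ transforms of $P_1$. We obtain
\begin{equation}\label{eq.mult}
m(N_1)=\delta(E),\qquad m(N_1\otimes N_2)=m(N_1)\,m(N_2).
\end{equation}

As $P_2$ has the weight $0$, the weights of $\mu$ on $N_1$ lie in $\{-1,0,1\}$. Embed $N_1$ in $H^{2r}(X^r,\Q(r))$. By the generalised Hodge conjecture, it lies in the image of a Gysin map from $H^2(Z,\Q(1))$, for some smooth projective $Z$. By semi-simplicity it is a summand of the latter. It has no nonzero $G$-invariants, so it is isomorphic to a motive which is transcendental of degree $2$.

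View $\alpha$ in $(N_1\otimes N_2)_\dR$. Let $U$ be the smallest subspace of $N_{1,\dR}$ such that $U\otimes N_{2,\dR}$ contains $E\alpha$. It is stable under $E$. Its formation commutes with extension of scalars, and almost all $\phi_v$ fix $E\alpha$ pointwise. So $U\otimes k_v$ is stable under almost all $\phi_v$.

By Lemma \ref{l.open}, applied to $N_1\oplus N_2$, infinitely many places $v$ are generic for $N_1$, $N_2$ and $N_1\otimes N_2$, and have their Frobenius in the open set attached to $N_1$ by Proposition \ref{p.div}. At almost all of them \ref{C} holds for $N_1$. Moreover \eqref{eq.m} and \eqref{eq.mult} give \ref{B}, as well as
\[(N_1\otimes N_2)^{[v]}=N_1^{[v]}\otimes N_2^{[v]}.\]
The left hand side contains $E\alpha$, whence \ref{A}. By Proposition \ref{p.lift} we get $U=0$, and so $\alpha=0$. This proves Theorem \ref{t1}.\qed

\subsubsection{Proof of Corollary \ref{c1}}
Let $V$ be exceptional, and let $H$ be a complex simple factor of the offending factor of $G$. All short roots of $H$ are weights of $V_\C$. So, for any $\nu\in\sN_H$, the number $h^{2,0}(X)$ is at least the number of short roots on which $\nu$ takes the value $1$. In type $C_n$ we may take $\nu=\varpi_1^\vee$, and this number is $2n-2\ge4$. In types $D_n$, $E_6$, $E_7$ and $F_4$ it is at least $6$.\qed

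\subsection{Proof of Theorem \ref{t3}}\label{s.surf}

For a surface, $t(X)$ is a birational invariant, and it is a summand of $t(X')$ if $X'$ dominates $X$. So we may change the model or pass to a cover when this is convenient.

\subsubsection{Elliptic surfaces}
By Lemma \ref{l.zero} we may suppose $m(X)=1$. Take $X\to C$ relatively minimal, and $k$ so large that the zero section and all components of singular fibres are defined over it. As the Mordell-Weil group is finite, these curves span $\NS(X)\otimes\Q$. Let $\rho$ be the dimension of this space.

Let $v$ be a generic place of large residue characteristic. The zeta function of $X(v)$ has a pole of order $\rho+1$ at $s=1$. The zero section and the fibre components of $X(v)$ span a space of dimension at least $\rho$. The analytic rank of the generic fibre of $X(v)\to C(v)$ is the difference of these two numbers \cite[\S4]{tate}, so it is at most $1$.

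An elliptic curve over a global function field with analytic rank at most $1$ has algebraic rank equal to its analytic rank. This is due to Tate in rank $0$ \cite{tate}, and follows from the Gross-Zagier formula of Qiu in rank $1$ \cite{qiu}. By the Shioda-Tate formula, $X(v)$ therefore satisfies the Tate conjecture over $\F_p$. Proposition \ref{p.tate} concludes the proof of a).

\subsubsection{Hilbert modular surfaces}
Let $F$ be a real quadratic field with nontrivial automorphism $\theta$. We may take for $X$ a smooth compactification of the Hilbert modular surface of a neat level, with all its connected components. We use the following known facts.
\begin{enumerate}
\item The space $H^2(X)(1)$ is the direct sum of a space of divisor classes and of motives $W_\Pi$. Here $\Pi$ runs through finitely many Galois orbits of cuspidal Hilbert eigenforms of weight $(2,2)$. The Hecke field $E$ of $\Pi$ acts on $W_\Pi$ by correspondences \cite{hlr}.
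\item Let $\lambda:E\to\bar\Q_p$ be an embedding, for any prime $p$, and let $\rho_\lambda$ be the corresponding $2$-dimensional Galois representation of $F$. Over a number field independent of $p$ and $\lambda$, the $\lambda$-component of $W_\Pi$ is a multiple of $\rho_\lambda^\vee\otimes\rho_\lambda^\theta$. See \cite{bl} for the semi-simplification and \cite{nekovar} for semi-simplicity.
\item The Tate conjecture holds for $X$ over every number field \cite{hlr,kling,mr}.
\item If $\Pi$ is not dihedral and $\Pi^\theta$ is a twist of $\Pi$, then $\Pi$ is a twist of a base change from $\Q$ \cite{lr}.
\end{enumerate}

Let $M=W_\Pi\cap t(X)$, and suppose that $M$ has a nonzero Ogus class $\alpha$. By Lemma \ref{l.zero}, a maximal torus of the monodromy group has a nonzero fixed vector in some component $M_\lambda$ of $M_\ell$.

If the connected monodromy group of $\rho_\lambda$ were a torus, this vector would be a Tate class, contrary to (3). So that group contains $\SL_2$, and $\Pi$ is not dihedral. The projective monodromy group of $(\rho_\lambda,\rho_\lambda^\theta)$ cannot be $\PGL_2\times\PGL_2$, because the tensor product of the two standard representations has no zero weight. By Goursat's lemma it is the graph of an automorphism of $\PGL_2$. Hence $\rho_\lambda^\theta$ is a twist of $\rho_\lambda$ by a character, which has finite order as one sees on determinants.

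By strong multiplicity one and (4), $\Pi$ is a twist of the base change of an elliptic newform $f$ of weight $2$ without complex multiplication. Let $A$ be the abelian variety over $\Q$ attached to $f$, and $E_f$ its Hecke field. By (2) and (3), for $k$ large and every $p$, each $p$-adic component $M_\lambda$ is a multiple of the $3$-dimensional representation $\Ad\rho_{f,\lambda'}$, for some embedding $\lambda'$ of $E_f$. Every $\lambda'$ occurs in this way: extend it to the compositum $EE_f$ and restrict to $E$.

Let $k$ contain $E$ and $E_f$, and let $v$ be a place of degree $1$ with $p$ large. Let $U$ be the $k$-span of $E\alpha$. By Lemmas \ref{l.fil} and \ref{l.cheb}, each of its components is nonzero, lies in $F^0M_\dR$ and is fixed by $\phi_v$. The crystalline comparison theorem \cite{faltings} then shows that every $\Ad\rho_{f,\lambda'}$ has a nonzero vector fixed by $\Gal(\bar\Q_p/\Q_p)$.

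Thus each $2$-dimensional component of the filtered $\phi$-module $H^1_\dR(A_{\Q_p})$ has a nonzero endomorphism $u$ of trace $0$. It is not nilpotent, for otherwise its kernel and cokernel would be isomorphic, whereas the Hodge-Tate weights are distinct. So $u$ has two eigenlines, both stable under $\phi$. One of them is the Hodge line, and the slopes of $\phi$ on them are $1$ and $0$.

It follows that the Frobenius endomorphism of $A(v)$ respects the Hodge filtration. By the theorem of Berthelot and Ogus, applied to the product of $A$ and its dual, a multiple of it lifts to $A_{\Q_p}$. Together with $E_f$, this lift generates a commutative semi-simple algebra of dimension $2\dim A$. So $A$ has complex multiplication, and this contradiction proves b).\qed

\end{document}
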